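\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of the Generalized It\^o's Formula\\ in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the generalized It\^o formula of Feng and Zhao for time dependent functions of a two-dimensional continuous semimartingale. Mollifying the function in all variables, or in a single space variable, leads to the same second order term in the limit, because the derivative of a mollifier has integral zero. One integration by parts then produces the integrals of local time. We also show that these integrals exist, as limits of their regularizations, when the drift of the integrator is not of bounded variation in its two parameters.
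\end{abstract}

\section{Introduction}

It\^o's formula survives the loss of the second derivative if local time is allowed to take its place. This goes back to Tanaka \cite{tan} for the absolute value and to Meyer \cite{meyer} for convex functions. Bouleau and Yor \cite{by} reached functions with a locally bounded derivative by integrating against local time in the space variable, and Eisenbaum \cite{eis} integrated against Brownian local time in both time and space. Another line of work replaces the second order term by a covariation; see \cite{fps}, and \cite{ac} for a recent pathwise version.

For time dependent functions of a continuous semimartingale there are the formula of Peskir \cite{pes1}, with local time on curves, and that of Elworthy, Truman and Zhao \cite{etz}, in which the second order term is
\begin{equation}\label{one}
\int_\R L(t,a)\,d_a\nabla^-f(t,a)-\int_0^t\!\!\int_\R L(s,a)\,d_{s,a}\nabla^-f(s,a).
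\end{equation}
Wilson \cite{wil} places these in a common framework. In higher dimensions, Peskir \cite{pes2} treats functions that are regular on both sides of a surface. Feng and Zhao \cite{fz} proved a two-dimensional formula that involves no surface and has one term of the form \eqref{one} for each coordinate. The integrator for the first coordinate is the random field $\nabla_1^-f(s,a,X_2(s))$, which has a martingale part. A revised version of their paper appeared as \cite{fz2}. Our statements and references follow the time dependent version \cite{fz}.

The aim of this paper is a simpler proof of their main result, \cite[Theorem 3.1]{fz}, of which we know no proof besides theirs. That proof mollifies $f$ in all three variables, so the integrator changes with the mollification parameter. It then smooths the local time too and takes an iterated limit. It relies on three approximation lemmas for the two-parameter integral, a tightness argument for local times, and the formula of \cite{etz}.

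Here the integrator is kept fixed. If we smooth only the local time, the term of the form \eqref{one} for the first coordinate is exactly
\[
\frac12\int_0^tD_1^\eps f(s,X(s))\,d\qv{X_1}_s,
\]
where $D_1^\eps f$ is the second $x_1$-derivative of $f$ mollified \emph{in $x_1$ alone}. The classical It\^o formula contains instead $\Delta_1f_\eps$, where $f_\eps$ is mollified in all variables. Both may be of order $1/\eps$. Our main observation is that their difference is locally bounded and tends to zero at every point. The theorem then follows by dominated convergence.

The one-sided mollifiers, and the smoothing of local time from the right, are taken from \cite{etz,fz}. The representation \eqref{mart} below is implicit in a second moment computation in step (D) of \cite{fz}, and Proposition \ref{parts} is a variant of the integration by parts formulae of \cite{fz,fz2}. In one dimension, Ghomrasni \cite{gho} expressed local time-space integrals as limits of difference quotients. The weak convergence of local time measures in our step (D) is used in a similar way in \cite{wil}. The cancellation in step (B) and the existence result in step (D) appear to be new.

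One point in the statement needs care. The integral is constructed in \cite{fz} for the martingale part of the integrator. For the drift, the Lebesgue-Stieltjes integral requires bounded variation in $(s,a)$, and an example at the end of Section 3 shows that the hypotheses do not imply this. We add no hypothesis to exclude that case. Section 2 recalls the integral and extends it by regularization. In Section 3, steps (A)--(C) prove the formula whenever the unextended integrals are defined, and step (D) covers all remaining cases.

\section{The stochastic Lebesgue-Stieltjes integral and integration by parts}

We work on a filtered probability space satisfying the usual conditions. A function of several variables is \emph{left continuous} if it is continuous along sequences that increase in every coordinate. By passing to subsequences, it is then continuous along all sequences that approach a point from below in every coordinate. Variation in several variables is measured by rectangular increments. A left continuous function of locally bounded variation generates a signed measure, whose value on a product of intervals $[b,c)$ is the corresponding increment \cite{mc}. Space intervals are accordingly closed on the left, as they are for the measures in \cite{fz}.

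We use dominated convergence for It\^o integrals in the following form \cite[Proposition 3.2.26]{ks}. If $M$ is a continuous local martingale and the predictable processes $K_n$ satisfy $\int_0^tK_n^2\,d\qv M\to0$ in probability, then $\int_0^tK_n\,dM\to0$ in probability. Bounds may therefore depend on $\omega$, and our proof needs no localization.

A \emph{field} is a function $g(s,a,\omega)$ that is measurable for the product of the predictable $\sigma$-field and the Borel $\sigma$-field in $a$. It is \emph{admissible} if almost surely, for each $t$, it is bounded and compactly supported on $[0,t]\times\R$. We say that $g_n\to g$ \emph{boundedly} if the convergence is pointwise and these bounds and supports can be chosen independently of $n$.

Let $H$ and $\sigma$ be fields whose paths are locally bounded, left continuous in $a$, and of locally bounded variation in $a$, uniformly for $s$ in bounded intervals. Let $H$ be continuous in $s$. Given a continuous local martingale $M$, define $h$ and the \emph{drift} $v$ by
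\begin{equation}\label{dec}
h(s,a)=\int_0^s\sigma(r,a)\,dM(r),\qquad H(s,a)=H(0,a)+h(s,a)+v(s,a).
\end{equation}
For admissible $g$, the integral against $h$ is an ordinary It\^o integral:
\begin{equation}\label{mart}
\int_0^t\!\!\int_\R g\,d_{s,a}h=\int_0^t\Big(\int_\R g(s,a)\,d_a\sigma(s,a)\Big)dM(s).
\end{equation}
The inner integral is pathwise locally bounded, and it is predictable by the monotone class theorem.

To see that \eqref{mart} is the integral of \cite[Definition 2.1]{fz}, let $e$ be bounded and $\mathcal F_{t_1}$-measurable. Then \eqref{mart} sends $e\,1_{(t_1,t_2]}(s)1_{[b,c)}(a)$ to $e$ times the rectangular increment of $h$. By It\^o's isometry, the second moment of \eqref{mart} is
\[
E\int_0^t\!\!\int_{\R^2}g(s,a)g(s,b)\,d_a\sigma(s,a)\,d_b\sigma(s,b)\,d\qv M_s
\]
whenever this is finite, and the measure appearing here is $d_{a,b,s}\qv{h(a),h(b)}_s$. The integral in \cite{fz} is by definition the extension from simple functions through this isometry, followed by localization. So the two agree.

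We say that $v$ is \emph{of locally bounded variation} if there is a random signed Radon measure $d_{s,a}v$ that gives $[0,s)\times[b,c)$ the mass $v(s,c)-v(s,b)$. In that case
\begin{equation}\label{int}
\int_0^t\!\!\int_\R g\,d_{s,a}H:=\int_0^t\!\!\int_\R g\,d_{s,a}h+\int_0^t\!\!\int_\R g\,d_{s,a}v .
\end{equation}

\begin{lem}\label{dom}
Let $v$ be of locally bounded variation. If $g_n\to g$ boundedly, then the integrals \eqref{int} of $g_n$ converge in probability to that of $g$.
\end{lem}
\emph{Proof}: The integrals against $v$ converge by Lebesgue's theorem. So do the inner integrals in \eqref{mart}, which are pathwise bounded on $[0,t]$ uniformly in $n$. Hence the It\^o integrals converge. \hfill$\diamond$

\begin{prop}\label{parts}
Let $v$ be of locally bounded variation, and let
\begin{equation}\label{form}
g(s,a)=\int_0^sk(r,a)\,dA_r,
\end{equation}
where $A$ is continuous, adapted and increasing, and $k$ is admissible and continuous in $a$. Then almost surely
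\begin{equation}\label{ibp}
\int_\R g(t,a)\,d_aH(t,a)-\int_0^t\!\!\int_\R g\,d_{s,a}H
=\int_0^t\Big(\int_\R k(s,a)\,d_aH(s,a)\Big)dA_s .
\end{equation}
\end{prop}
\emph{Proof}: First replace $k$ by $\kappa(s)1_{[b,c)}(a)$, with $\kappa$ predictable and pathwise locally bounded. Put $G=\int_0^\cdot\kappa\,dA$ and $Y=H(\cdot,c)-H(\cdot,b)$. Then $Y$ is a continuous semimartingale, and \eqref{ibp} is the product rule
\[
G_tY_t-\int_0^tG\,dY=\int_0^tY\,dG .
\]
By linearity, \eqref{ibp} holds for $k_n(s,a)=\sum_{|j|\le n^2}k(s,j/n)1_{[j/n,(j+1)/n)}(a)$. Now $k_n\to k$ and $\int_0^\cdot k_n\,dA\to g$ boundedly. Lemma \ref{dom} and Lebesgue's theorem give the result. \hfill$\diamond$

\medskip
Fix a smooth $\rho\ge0$ with compact support in $(0,1)$ and integral one, and put $\rho_\eps(x)=\eps^{-1}\rho(x/\eps)$ for $0<\eps<1$. If $g$ is admissible and right continuous in $a$, then, as $\eps\to0$,
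\begin{equation}\label{avg}
g^\eps(s,a):=\int\rho(u)g(s,a+\eps u)\,du\longrightarrow g(s,a)\quad\text{boundedly}.
\end{equation}
For a general drift we define the integral by integration by parts and smoothing, the two operations applied to it in steps (C) and (D) of \cite{fz}.

\begin{defi}\label{ext}
Let $v$ be arbitrary, and let $g$ be admissible and right continuous in $a$, with every $g^\eps$ of the form \eqref{form}. Define the integral of $g^\eps$ by \eqref{ibp}, and set
\[
\int_0^t\!\!\int_\R g\,d_{s,a}H=\lim_{\eps\to0}\int_0^t\!\!\int_\R g^\eps\,d_{s,a}H
\]
if this limit exists in probability.
\end{defi}
By Proposition \ref{parts} and Lemma \ref{dom}, \emph{if $v$ is of locally bounded variation, then the limit exists and equals \eqref{int}}.

\section{The generalized It\^o's formula in two dimensions}

Let $X=(X_1,X_2)$ be a continuous semimartingale, and let $M_i$ be the local martingale part of $X_i$. We recall the basic theorem on local time \cite[Theorem 3.7.1]{ks}. The local time $L_i(s,a)$ of $X_i$ has a version that is adapted, continuous and increasing in $s$, c\`adl\`ag in $a$, and zero for $a$ outside $X_i([0,s])$. Almost surely, for all $s$ and all Borel $q\ge0$,
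\[
\frac12\int_0^sq(X_i(r))\,d\qv{M_i}_r=\int_\R q(a)L_i(s,a)\,da .
\]
A c\`adl\`ag function with compact support is bounded, so $L_i$ is admissible. Its averages \eqref{avg} are of the form \eqref{form}:
\begin{equation}\label{occ}
L_i^\eps(s,a)=\frac12\int_0^s\rho_\eps(X_i(r)-a)\,d\qv{M_i}_r .
\end{equation}

The conditions of \cite{fz} on $f:[0,\infty)\times\R^2\to\R$ are the following, for $i=1,2$. The superscript $-$ denotes a left derivative, and time derivatives are required only for $t>0$.

\medskip
\emph{Condition (i)} $f$ is left continuous and locally bounded, and $f(t,y)\to f(0,x)$ as $t\downarrow0$ and $y\uparrow x$.

\emph{Condition (ii)} $\partial_t^-f$ and $\nabla_i^-f$ exist everywhere and are left continuous and locally bounded.

\emph{Condition (iii)} $\nabla_i^-f$ has locally bounded variation in $x_i$.

\emph{Condition (iv)} $\partial_t^-\nabla_i^-f$ and $\phi:=\nabla_1^-\nabla_2^-f$ exist everywhere and are left continuous and locally bounded.

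\emph{Condition (v)} $\phi$ has locally bounded variation in $(t,x_i)$, and $\phi(0,\cdot)$ has locally bounded variation in $x_i$.

\medskip
We read these conditions as the first paragraph of the proof in \cite{fz} does. Local bounds, including bounds on variations, are uniform on bounded sets of all the variables. The left derivatives are also generalized derivatives: $f$ is absolutely continuous in each variable, $\nabla_1^-f$ in $t$ and $x_2$, and $\nabla_2^-f$ in $t$ and $x_1$. (Without this reading, $1_{\{x_1>0\}}$ would be a counterexample.) The rectangular increments of $f(t,\cdot)$ are then integrals of $\phi$, and a left derivative in $x_1$ gives
\begin{equation}\label{ftc}
\nabla_1^-f(t,x_1,z')-\nabla_1^-f(t,x_1,z)=\int_z^{z'}\phi(t,x_1,y)\,dy .
\end{equation}
So the two coordinates play symmetric roles.

The integrators in the formula are
\[
H_1(s,a)=\nabla_1^-f(s,a,X_2(s)),\qquad H_2(s,a)=\nabla_2^-f(s,X_1(s),a).
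\]
As in \cite{fz}, we decompose $H_1$ by \eqref{dec} with $\sigma(s,a)=\phi(s,a,X_2(s))$ and $M=M_2$, and $H_2$ symmetrically. Call the drifts $v_1$ and $v_2$. Conditions (ii)--(v) give the properties of $H$ and $\sigma$ required in Section 2.

\begin{thm}\label{main}
Let $f$ satisfy conditions (i)--(v), let $X$ be any continuous two-dimensional semimartingale, and let $t\ge0$. Then the two double integrals below exist, and almost surely
\begin{align}
f(t,X(t))={}&f(0,X(0))+\int_0^t\partial_s^-f(s,X(s))\,ds+\sum_{i=1}^2\int_0^t\nabla_i^-f(s,X(s))\,dX_i(s)\notag\\
&+\sum_{i=1}^2\Big[\int_\R L_i(t,a)\,d_aH_i(t,a)-\int_0^t\!\!\int_\R L_i(s,a)\,d_{s,a}H_i(s,a)\Big]\notag\\
&+\int_0^t\nabla_1^-\nabla_2^-f(s,X(s))\,d\qv{M_1,M_2}_s .\label{ito}
\end{align}
\end{thm}
\emph{Proof}: Put $f(s,x)=f(0,x)$ for $s<0$. The time derivatives then vanish for $s\le0$, and all the functions in (i), (ii) and (iv) are left continuous and locally bounded on $\R^3$. Write
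\begin{align*}
R(f)={}&f(t,X(t))-f(0,X(0))-\int_0^t\partial_s^-f\,ds\\
&-\sum_{i=1}^2\int_0^t\nabla_i^-f\,dX_i-\int_0^t\nabla_1^-\nabla_2^-f\,d\qv{M_1,M_2},
\end{align*}
where the integrands are evaluated at $(s,X(s))$. We must show that $R(f)$ equals the second line of \eqref{ito}.

\medskip\noindent
\textbf{(A)} Define the smooth function
\[
f_\eps(s,x)=\iiint\rho(\tau)\rho(u)\rho(w)\,f(s-\eps\tau,x_1-\eps u,x_2-\eps w)\,d\tau\,du\,dw .
\]
The derivatives $\partial_sf_\eps$, $\nabla_if_\eps$ and $\nabla_1\nabla_2f_\eps$ are the same averages of the corresponding left derivatives of $f$. By left continuity, $f_\eps$ and these derivatives converge pointwise to $f$ and its left derivatives, with locally uniform bounds. The classical It\^o formula and dominated convergence give
\begin{equation}\label{A}
\frac12\sum_{i=1}^2\int_0^t\Delta_if_\eps(s,X(s))\,d\qv{M_i}_s=R(f_\eps)\longrightarrow R(f)\quad\text{in probability},
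\end{equation}
where $\Delta_i=\partial^2/\partial x_i^2$.

\medskip\noindent
\textbf{(B)} Define
\[
D_1^\eps f(s,x)=\frac1\eps\int\rho'(u)\,\nabla_1^-f(s,x_1-\eps u,x_2)\,du ,
\]
define $D_2^\eps f$ symmetrically, and put
\[
\Lambda_i^\eps(f)=\frac12\int_0^tD_i^\eps f(s,X(s))\,d\qv{M_i}_s .
\]
Differentiating the mollifier in $\nabla_1f_\eps$ and subtracting, we find
\[
(D_1^\eps f-\Delta_1f_\eps)(s,x)=\iiint\rho(\tau)\rho'(u)\rho(w)\,Q_\eps\,d\tau\,du\,dw,
\]
where, with $\psi=\partial_t^-\nabla_1^-f$ and by \eqref{ftc},
\begin{align*}
Q_\eps&=\frac1\eps\Big[\nabla_1^-f(s,x_1-\eps u,x_2)-\nabla_1^-f(s-\eps\tau,x_1-\eps u,x_2-\eps w)\Big]\\
&=\int_0^\tau\psi(s-\eps r,x_1-\eps u,x_2)\,dr+\int_0^w\phi(s-\eps\tau,x_1-\eps u,x_2-\eps r)\,dr .
\end{align*}
By (iv), $Q_\eps$ is locally bounded uniformly in $\eps$, and it tends to $\tau\psi(s,x)+w\phi(s,x)$. \emph{This limit does not depend on $u$, and $\int\rho'(u)\,du=0$.} Hence $D_1^\eps f-\Delta_1f_\eps\to0$ pointwise, with locally uniform bounds. The same holds for the second coordinate. So \eqref{A} yields
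\begin{equation}\label{B}
\Lambda_1^\eps(f)+\Lambda_2^\eps(f)\longrightarrow R(f)\quad\text{in probability}.
\end{equation}
So far we have used only (i), (ii) and (iv).

\medskip\noindent
\textbf{(C)} Integration by parts in $a$ gives
\[
\int_\R\rho_\eps(X_i(s)-a)\,d_aH_i(s,a)=D_i^\eps f(s,X(s)).
\]
Therefore \eqref{occ} and \eqref{ibp} give
\begin{equation}\label{C}
\Lambda_i^\eps(f)=\int_\R L_i^\eps(t,a)\,d_aH_i(t,a)-\int_0^t\!\!\int_\R L_i^\eps\,d_{s,a}H_i .
\end{equation}
Let $\eps\to0$, so that $L_i^\eps\to L_i$ boundedly. The first integral converges by Lebesgue's theorem. If $v_1$ and $v_2$ are of locally bounded variation, the second converges by Lemma \ref{dom}, and \eqref{B} becomes \eqref{ito}. This completes the proof whenever the double integrals are defined by \eqref{int}.

\medskip\noindent
\textbf{(D)} For general drifts, the same passage to the limit works under Definition \ref{ext} once we know that $\Lambda_1^\eps(f)$ and $\Lambda_2^\eps(f)$ converge separately. By \eqref{B} it is enough to treat $\Lambda_2^\eps(f)$. We may work on the event $\{\sup_{s\le t}|X(s)|<N\}$ for a fixed $N$. Put $c=-N-1$ and, for $0<\delta<1$,
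\[
f^\delta(s,x)=\int\rho(w)f(s,x_1,x_2-\delta w)\,dw,\qquad \bar f(s,x)=f(s,x_1,c).
\]
Both functions satisfy (i), (ii) and (iv). The function $f^\delta$ is smooth in $x_2$, and $\Delta_2f^\delta=D_2^\delta f$ is locally bounded. Since $D_2^\eps f^\delta$ is the $\rho_\eps$-average of $\Delta_2f^\delta$ in $x_2$, we have $\Lambda_2^\eps(f^\delta)\to\Lambda_2^\delta(f)$ as $\eps\to0$. Also $\Lambda_2^\eps(\bar f)=0$. Thus \eqref{B}, applied to $f^\delta-\bar f$, gives
\begin{equation}\label{D}
\Lambda_2^\delta(f)=R(f^\delta)-R(\bar f)-\lim_{\eps\to0}\Lambda_1^\eps(f^\delta-\bar f).
\end{equation}

We compute the last limit. Let $\theta_\delta(z)=\int_{-\infty}^z\rho_\delta$. By \eqref{ftc}, for $|x_2|<N$,
\[
\nabla_1^-(f^\delta-\bar f)(s,x)=\int_c^N\theta_\delta(x_2-y)\,\phi(s,x_1,y)\,dy .
\]
For each $y$, condition (v) provides a signed measure $\pi_y$ on $[-1,t)\times[c,N)$ such that
\[
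\phi(s,b',y)-\phi(s,b,y)=\pi_y\big([-1,s)\times[b,b')\big),\qquad0\le s\le t,\quad c\le b<b'\le N .
\]
Namely, $\pi_y$ is $d_{r,a}\phi(r,a,y)$ on $r\ge0$, together with $d_a\phi(0,a,y)$ placed at $r=-1$. Its values on rectangles are Borel in $y$, and its total variation is bounded for $y\in[c,N]$. So $\Pi=\pi_y(dr,da)\,dy$, with $y\in[c,N]$, is a finite signed measure. Integration by parts in $a$, Fubini's theorem and \eqref{occ} give
\[
\Lambda_1^\eps(f^\delta-\bar f)=\int\Pi(dr,da,dy)\int_{r\vee0}^t\theta_\delta(X_2(s)-y)\,d_sL_1^\eps(s,a).
\]
The continuous increasing functions $L_1^\eps(\cdot,a)$ converge pointwise to $L_1(\cdot,a)$, so their measures converge weakly on $[r\vee0,t]$. The inner integrand is continuous in $s$, and the inner integral is at most $\sup_aL_1(t,a)$. Hence the limit in \eqref{D} is
\[
B_\delta=\int\Pi(dr,da,dy)\int_{r\vee0}^t\theta_\delta(X_2(s)-y)\,d_sL_1(s,a).
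\]

Finally let $\delta\to0$. Then $\theta_\delta\to\theta_0:=1_{(0,\infty)}$ pointwise, so $B_\delta\to B_0$ by Lebesgue's theorem. As in (A), $R(f^\delta)\to R(f)$ in probability. By \eqref{D}, $\Lambda_2^\delta(f)$ converges in probability to $R(f)-R(\bar f)-B_0$, which does not depend on $\rho$. The theorem is proved. \hfill$\diamond$

\medskip
To see that the case treated in (D) occurs, take $f(t,x)=\frac12((x_1+x_2)^+)^2$ and let $X_2$ be a Brownian motion. Then $\phi=1_{\{x_1+x_2>0\}}$, and conditions (i)--(v) hold. Here $H_1(s,a)=(a+X_2(s))^+$, and Tanaka's formula gives $v_1(s,a)=L_2(s,-a)$. For $s>0$, Brownian local time is continuous in $a$ and has nonzero quadratic variation in $a$ \cite{by}. So $v_1$ is not of locally bounded variation. The drift integral in \eqref{int} is then undefined, while Theorem \ref{main} still applies.

\end{document}
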